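# Causal discovery with feedback and mixed Gaussian and non-Gaussian errors via permutations and Cholesky decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** What can observational data reveal about a linear causal model with feedback when only some errors are non-Gaussian? Lacerda, Spirtes, Ramsey and Hoyer asked this in 2008, and methods based on independent component analysis still allow at most one Gaussian error in the cyclic case. We first explain why these methods fail otherwise. We then treat each non-Gaussian error as the root cause of a mean shift. For every directed graph, and without faithfulness, this determines exactly which variables can carry that error. Removing these errors leaves a singular Gaussian precision matrix, and we prove that graph equivalence reduces to a question about this matrix. We answer that question under a triangularity condition, which holds whenever every cycle contains a non-Gaussian error. Finally, we characterize the permutations whose Cholesky factors recover the equivalence class. This gives a consistent algorithm that runs in polynomial time when the nodes with Gaussian errors have at most logarithmically many parents.

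## 1 Introduction

### 1.1 Motivation and problem statement

Gene networks and markets observed at equilibrium often contain feedback. Their linear causal structure can be learned from observational data if at most one error is Gaussian (Lacerda et al., 2008). This requirement is fragile, since an error that aggregates many small influences tends to be close to Gaussian.

Lacerda et al. (2008, Section 6) therefore asked how to allow mixtures of Gaussian and non-Gaussian errors, as Hoyer et al. (2008) had done for acyclic graphs. Madaleno et al. (2026) list this problem as unresolved.

Consider the linear structural equation model (SEM)
$$X\leftarrow BX+\varepsilon ,\qquad X\in\mathbb R^p ,$$
where $B$ has zero diagonal and $I-B$ is invertible. The errors are independent, with mean zero and variances $\sigma_j^2\in(0,\infty)$. The graph $G$ has an edge $i\to j$ when $B_{ji}\ne0$, and may contain cycles of any length, including two.

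Let $N$ be the unknown set of nodes with non-Gaussian errors, and let $g=p-|N|$. We call $(G,N)$ a *marked graph* and $F_j=\{j\}\cup\mathrm{Pa}(j)$ the *family* of $j$. We write $P$ for the law of $X$ and $\Sigma$ for its covariance matrix.

The vector $q_j=(e_j-B_{j\cdot}^T)/\sigma_j$ has support $F_j$ and satisfies $q_j^TX=\varepsilon_j/\sigma_j$. More generally, call an invertible matrix $Q$ a *representation* of $P$ if $Q^TX$ has independent components of unit variance. Then $\Sigma^{-1}=QQ^T$.

Every representation yields an SEM. Since $\det Q\neq0$, its columns can be matched to distinct variables in their supports. We solve each equation for its matched variable, which we call its *owner*.

Let $\mathcal P(G,N)$ be the set of laws having a representation with $\operatorname{supp}q_j\subseteq F_j$ for all $j$, and with $q_j^TX$ non-Gaussian exactly for $j\in N$. This includes the limiting cases $Q_{jj}=0$, in line with the use of closures for cyclic Gaussian models (Johnson and Semnani, 2025). Two marked graphs are *equivalent* if these sets agree. Our goal is to describe the equivalence class and to recover it from $P$.

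For an illustration, take unit variances and
$$X_1\leftarrow \tfrac12X_3+\varepsilon_1,\qquad X_2\leftarrow X_1+\varepsilon_2,\qquad X_3\leftarrow X_2+\varepsilon_3, \tag{1}$$
with only $\varepsilon_1$ non-Gaussian. No partial correlation vanishes, and independent component analysis (ICA) cannot separate $\varepsilon_2$ from $\varepsilon_3$. Nevertheless, we will recover this cycle up to its direction.

### 1.2 Our contribution

Section 2 describes what ICA does and does not determine. Section 3 contains our results.

For **arbitrary graphs**, we determine the possible owners of each non-Gaussian equation (Theorem 3.1). We also reduce equivalence of marked graphs exactly to a second-moment problem (Theorem 3.2).

For graphs with a **triangular Gaussian pattern**, defined in Section 3.2, we find all equivalent marked graphs, with no restriction on the competing graph (Theorem 3.3). We show that the sparsest Cholesky factor recovers the class, characterize the permutations that attain it, and give an efficient algorithm (Theorems 3.4–3.6). The condition covers every graph in which each cycle contains a non-Gaussian error. It thus includes the settings of both Hoyer et al. (2008) and Lacerda et al. (2008).

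For the remaining graphs we give no combinatorial criterion. That case contains the equivalence problem for purely Gaussian cyclic graphs.

### 1.3 Related ideas and work

Our starting point is the root cause method of Li et al. (2024) for acyclic models. They whiten a mean shift with the Cholesky factor of each permutation of the variables. Whenever the result has a single nonzero entry, that entry marks the intervened variable. They also characterize the permutations for which this happens. We apply their test to a shift supplied by a non-Gaussian error, and follow the same strategy for the Gaussian remainder. Schkoda and Janzing (2025) obtain, for outliers in cyclic graphs, a list of candidate root causes like that in Theorem 3.1(ii).

For acyclic graphs, equivalence is understood for Gaussian errors (Verma and Pearl, 1990; Chickering, 1995), non-Gaussian errors (Shimizu et al., 2006) and mixtures (Hoyer et al., 2008). The last method assumes faithfulness and searches through a Markov equivalence class. Recent work on cyclic graphs treats non-Gaussian errors (Drton et al., 2025; Sharifian et al., 2025; Dai et al., 2026; Madaleno et al., 2026). The algorithm of Richardson (1996) allows any error distributions but uses only conditional independence, so it cannot detect the cycle in (1).

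Three further ingredients have precedents for nonsingular precision matrices.

- Our two moves are the parent exchange and parent reduction of Ghassami et al. (2020), who study purely Gaussian cyclic models.
- Searching for the sparsest Cholesky factor is due to Raskutti and Uhler (2018).
- Eliminating variables by local tests is due to Mokhtarian et al. (2021).

Our matrix is singular, and its pivots need not be the owners of the equations. We prove the versions we need from scratch.

## 2 ICA alone is not generally valid

Write a representation as $Q=(W,Q_0)$, where $W$ collects the columns with non-Gaussian $q_j^TX$. The first assertion below is classical (see Comon, 1994).

**Proposition 2.1.** *Up to order and signs of columns, the representations of $P$ are exactly the matrices $(W,Q_0O)$ with $O$ orthogonal. For almost every $O$, each column of $Q_0O$ has support $\bigcup_{j\notin N}F_j$.*

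Thus $P$ determines the columns of $W$ up to order and sign. It also determines the *Gaussian remainder*
$$K_0=\Sigma^{-1}-WW^T=\sum_{j\notin N}q_jq_j^T ,$$
a positive semidefinite matrix of rank $g$.

For $g\le1$ the rotation is harmless. For $g\geq2$, ICA has no means of choosing it, and a typical choice merges all Gaussian families. This adds spurious edges and can create spurious cycles. It also enlarges the set of matchings, so the owners of the non-Gaussian equations can no longer be read from the support.

## 3 Causal discovery via permutations and Cholesky decomposition

### 3.1 Is the owner of a non-Gaussian equation identifiable?

Let $w$ be a column of $W$ and put $m=\Sigma w$. If $w=q_r$, then $m=\sigma_r(I-B)^{-1}e_r$. This is the change in the mean of $X$ caused by shifting $\varepsilon_r$ by $\sigma_r$. Here it is available without any experiment.

For a permutation $\pi$, let $m^\pi$ be the permuted vector and $L_\pi$ the lower Cholesky factor of the permuted covariance matrix. Define
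$$\xi(\pi)=L_\pi^{-1}m^\pi,\qquad R(w)=\{i:w_im_i\ne0\}.$$

**Theorem 3.1 (Owners).** *For any $G$ and $N$, the following hold.*

1. *The set $R(w)$ is nonempty. It contains $i$ if and only if $X_i$ owns $w$ in some SEM that generates $P$ and remains uniquely solvable when $X_i$ is fixed by intervention.*
2. *If $w=q_r$, then $R(w)$ contains only $r$ and parents of $r$ that lie on a cycle with $r$.*
3. *Some $\xi(\pi)$ has exactly one nonzero entry if and only if $|R(w)|=1$. That entry is then at the position of the element of $R(w)$.*

We refer to these statements as (i)–(iii). Suppose that a non-Gaussian node $r$ lies on no cycle. Then $R(w)=\{r\}$, so its parents, its coefficients and its total effects $m_k/m_r$ are identified. This holds even if all other errors are Gaussian and there are cycles elsewhere. Conversely, $|R(w)|\ge2$ proves that every SEM generating $P$ has feedback.

### 3.2 Which graphs are equivalent?

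A *pattern* is a multiset $\mathcal F=\{S_1,\dots,S_g\}$ of nonempty subsets of $[p]$. Put $\|\mathcal F\|=\sum_j|S_j|$ and
$$M(\mathcal F)=\Big\{\sum_{j=1}^g c_jc_j^T:\ \operatorname{supp}c_j\subseteq S_j\Big\}.$$
This set is closed, because the trace bounds the vectors $c_j$. The *Gaussian pattern* of $(G,N)$ is $\{F_j:j\notin N\}$. It does not record which node owns which family.

**Theorem 3.2 (Reduction).** *Two marked graphs are equivalent if and only if they have the same multiset of non-Gaussian families and their Gaussian patterns satisfy $M(\mathcal F)=M(\mathcal F')$.*

We call a pattern *triangular* if its members can be ordered so that each $S_j$ contains a *pivot*
$$h_j\notin S_1\cup\dots\cup S_{j-1}.$$
If every cycle meets $N$, the Gaussian nodes have a topological order and serve as their own pivots. Some purely Gaussian cycles also qualify. For example, $1\to2\to3\to1$ with a non-Gaussian parent $4\to1$ has the triangular pattern $\{1,2\},\{2,3\},\{1,3,4\}$.

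Write $T-z$ for $T\setminus\{z\}$. We use two moves on patterns.

- A **flip** replaces a member $T-y$ by $T-z$, provided that $T$ is also a member and $y,z\in T$.
- A **reduction** replaces one of two equal members $T$ by $T-z$, where $z\in T$ and $|T|\geq2$.

Two vectors supported in $T$ can be rotated so that one vanishes at $z$, without changing the sum of their outer products. Hence both moves preserve $M(\mathcal F)$. Flips are reversible and preserve sizes.

**Theorem 3.3 (Equivalence class).** *Let $(G,N)$ have a triangular Gaussian pattern $\mathcal F$. Let $(H,N')$ be any marked graph, with Gaussian pattern $\mathcal F'$. The two are equivalent if and only if their multisets of non-Gaussian families agree and $\mathcal F'$ can be transformed into $\mathcal F$ by flips and reductions.*

In particular, $G$ has the fewest edges in its class. All equivalent graphs with that many edges are obtained by flipping $\mathcal F$ and then matching the $p$ families to owners.

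### 3.3 Discovery based on all permutations

For a positive semidefinite $K$ with $K_{xx}>0$, one Cholesky step records the column $c=Ke_x/\sqrt{K_{xx}}$ and replaces $K$ by $K/x=K-cc^T$. If $K_{xx}=0$, it records nothing and $K/x=K$. Eliminating a set $D$ gives a matrix $K/D$ that does not depend on the order.

Eliminating all variables of $K_0$ in the order $\pi$ records $g$ columns. Their supports form a pattern $\mathcal F_\pi$, which is triangular in the reverse order. We call $\pi$ *sufficient* if $\mathcal F_\pi$ can be obtained from the true pattern $\mathcal F$ by flips.

We call $K\in M(\mathcal F)$ *generic* if every minor that vanishes at $K$ vanishes on all of $M(\mathcal F)$. Minors are polynomials in the $c_j$, so $K_0$ is generic for almost all parameter values. This condition concerns only the Gaussian equations.

**Theorem 3.4.** *Let $\mathcal F$ be triangular and $K_0$ generic. Then $\|\mathcal F_\pi\|\ge\|\mathcal F\|$ for all $\pi$. Equality holds exactly for the sufficient permutations, and these exist. Moreover, for almost all parameter values, no linear SEM generating $P$ has fewer edges than $G$.*

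So the sparsest of the $p!$ Cholesky factors, together with $W$, determines the equivalence class.

### 3.4 Characterization of sufficient permutations and an efficient algorithm

Let $K_{xx}>0$, and let $T$ be the support of row $x$ of $K$. Call $x$ *removable* in $K$ if, for every set $D$ with $[p]\setminus T\subseteq D$ and $x\notin D$,
$$(K/D)_{xx}=0\qquad\text{or}\qquad (K/D)_{ab}\ne0\ \text{ for all }a,b\notin D. \tag{2}$$
There are $2^{|T|-1}$ such sets.

**Theorem 3.5.** *Let $\mathcal F$ be triangular and $K_0$ generic. A permutation is sufficient if and only if each variable at which a column is recorded is removable in the current matrix.*

> **Algorithm 1: Discovery with mixed errors**
>
> **Input:** $\Sigma$ and $W$. **Output:** an SEM and its marked graph.
>
> 1. Set $K=\Sigma^{-1}-WW^T$.
> 2. While $K\ne0$:
>    - Scan the variables with $K_{xx}>0$ by increasing size of their row support, breaking ties by index.
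>    - At the first removable $x$, record $Ke_x/\sqrt{K_{xx}}$ and replace $K$ by $K/x$.
> 3. Match the recorded columns and the columns of $W$ to distinct variables in their supports.
> 4. Return the resulting SEM, marking the owners of the columns of $W$.

**Theorem 3.6.** *Let $\mathcal F$ be triangular and $K_0$ generic. Let $d$ be the largest number of parents of a Gaussian node.*

1. *Algorithm 1 returns an SEM that generates $P$ and whose marked graph is equivalent to $(G,N)$. It uses $O(2^dp^5)$ arithmetic operations and does not need to know $d$.*
2. *Suppose that $\Sigma$ and $W$ are estimated from $n$ samples with error $O_P(n^{-1/2})$, up to order and signs of the columns of $W$. Treat computed entries of absolute value at most $n^{-1/4}$ as zero. Then the returned marked graph is equivalent to $(G,N)$ with probability tending to one.*

**Corollary 3.7.** *Equivalence of two marked graphs with triangular Gaussian patterns can be decided in deterministic polynomial time.*

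Standard cumulant methods supply $W$ (see Cardoso and Souloumiac, 1993). Suppose that the standardized non-Gaussian errors have finite eighth moments and fourth cumulants $\kappa_r\neq0$. For a vector $a$, the matrix $C_{ij}=\operatorname{cum}(X_i,X_j,a^TX,a^TX)$ equals
$$C=\sum_{r\in N}\kappa_r(a^Tm_r)^2m_rm_r^T,\qquad m_r=\Sigma q_r .$$
For almost every $a$, the nonzero eigenvalues of $\Sigma^{-1}C$ are simple and their eigenvectors are the $q_r$, $r\in N$. Plug-in estimates, normalized by $w^T\Sigma w=1$ and with the same threshold applied to the eigenvalues, have the required rate.

Almost Gaussian errors need not be detected. Suppose that $W$ contains only the columns of a subset $N_0\subseteq N$. The algorithm uses only second moments of the other equations, so it recovers the class of $(G,N_0)$ whenever the remaining pattern is triangular and its remainder is generic.

## 4 Examples

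**A cycle that neither ingredient recovers alone.** In model (1),
$$w=(1,0,-\tfrac12)^T,\qquad m=(2,2,2)^T,\qquad K_0=\begin{pmatrix}1&-1&0\\-1&2&-1\\0&-1&1\end{pmatrix}.$$
Here $R(w)=\{1,3\}$, which proves that there is feedback. Variable 2 is not removable, because its row has full support while $(K_0)_{13}=0$. Variables 1 and 3 are removable, and either leads to the pattern $\{1,2\},\{2,3\}$. No flip is possible. The two matchings give (1) and the reversed cycle, in which $X_3$ has the non-Gaussian error.

**Strongly connected components need not be identifiable.** Take $1\to2\to3\to4\to1$ with the extra edge $1\to3$, and let $N=\{1\}$. The Gaussian pattern is $\{1,2\},\{1,2,3\},\{3,4\}$. Flipping $\{1,2\}$ to $\{1,3\}$ gives the equivalent graph $1\to3\to4\to1$ with $1\to2\leftarrow3$. Node 2 has left the cycle. Hence the identifiability of components studied by Madaleno et al. (2026) does not extend to mixtures, even for sparsest graphs with a non-Gaussian error on every cycle.

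## 5 Discussion

The triangularity condition describes exactly what a Cholesky factor can achieve. Every $\mathcal F_\pi$ is triangular. By Theorem 3.3, it can give a graph equivalent to the truth only if the true pattern can be made triangular by flips and reductions. In that case Algorithm 1 succeeds, since genericity depends only on $M(\mathcal F)$. Other patterns, such as an isolated Gaussian cycle of length three, need different tools. Theorems 3.1 and 3.2 still apply to them.

Our statistical guarantee is pointwise, and we have not studied finite-sample performance. Uniform rates and extensions to latent confounders are natural next steps.

# Supplementary material

## A Proofs of Section 2

**Proof of Proposition 2.1.** We use the Darmois–Skitovich theorem (Kagan et al., 1973): if two linear combinations of independent random variables are independent, then every variable with a nonzero coefficient in both is Gaussian.

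Let $Q,Q'$ be representations, and put $\eta=Q^TX$ and $\eta'=Q'^TX$. Then $\eta'=U\eta$ with $U=Q'^TQ^{-T}$. This matrix is orthogonal, since both vectors have identity covariance.

If $\eta_r$ is non-Gaussian, column $r$ of $U$ has only one nonzero entry. That entry is $\pm1$, so it is also the only nonzero entry in its row. The remaining rows and columns form an orthogonal matrix acting on the Gaussian components. Conversely, rotating independent standard Gaussian components leaves the joint law unchanged.

Finally, each column of a uniformly distributed $O$ is uniform on the sphere. It is almost surely not orthogonal to any nonzero row of $Q_0$. ∎

## B Proofs of Section 3

### B.1 Proof of Theorem 3.1

(i) We have $\sum_iw_im_i=w^T\Sigma w=1$, so $R(w)\neq\emptyset$. Let $Q$ be any representation having $w$ as column $r$. Then $m=Q^{-T}e_r$, and Cramer's rule gives
$$m_i=\pm\det Q_{-i,-r}/\det Q ,$$
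where row $i$ and column $r$ are deleted. The matrix $Q_{-i,-r}^T$ is the coefficient matrix of the equations other than $w$ in the variables other than $X_i$.

If $X_i$ owns $w$ and the intervened system is uniquely solvable, then $w_i\neq0$ and this determinant is nonzero. Hence $i\in R(w)$. Conversely, if $i\in R(w)$, a nonzero term of the determinant matches the other columns to the other variables. Assigning $w$ to $X_i$ gives the required SEM.

(ii) If $w_i\ne0$, then $i\in F_r$. By the Cayley–Hamilton theorem, $(I-B)^{-1}$ is a polynomial in $B$. So $m_i\neq0$ implies that $i=r$ or that there is a directed path from $r$ to $i$.

(iii) We have $\xi(\pi)=L_\pi^{-1}m^\pi=L_\pi^Tw^\pi$. If $\xi(\pi)$ is a nonzero multiple of $e_k$, triangularity shows that $m^\pi$ vanishes before position $k$ and $w^\pi$ vanishes after it. So $R(w)$ consists of the variable at position $k$.

Conversely, let $R(w)=\{i\}$. Place $\operatorname{supp}(w)-i$ first, then $i$, then the remaining variables. Now $L_\pi^{-1}m^\pi$ vanishes before the position of $i$, and $L_\pi^Tw^\pi$ vanishes after it. Since $m\neq0$, exactly one entry is nonzero. ∎

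### B.2 Proof of Theorem 3.2

Suppose that $(G,N)$ and $(H,N')$ are equivalent. Take a law in $\mathcal P(G,N)$ with a representation whose supports are exactly the $F_j$. By Proposition 2.1, there is a bijection from $N$ to $N'$ under which each non-Gaussian family of $G$ is contained in one of $H$. The same holds in the other direction. Comparing total sizes shows that the multisets agree.

Invertible matrices are dense among those with $\operatorname{supp}q_j\subseteq F_j$, since $I$ is one of them. Each represents a law in $\mathcal P(G,N)$, whose Gaussian remainder must lie in $M(\mathcal F')$. As $M(\mathcal F')$ is closed, $M(\mathcal F)\subseteq M(\mathcal F')$. Symmetry gives equality.

Conversely, assume the two conditions, and let $(W,Q_0)$ represent a law in $\mathcal P(G,N)$. Write $Q_0Q_0^T=Q_0'Q_0'^T$, where $Q_0'$ has $g$ columns supported in the members of $\mathcal F'$. Since $Q_0$ has rank $g$, we have $Q_0'=Q_0O$ with $O$ orthogonal. By Proposition 2.1, $(W,Q_0')$ is a representation. After reordering its columns, it shows that the law lies in $\mathcal P(H,N')$. The other inclusion is symmetric. ∎

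### B.3 Proof of Theorem 3.3

Fix $k\ge1$ and a triangular pattern $\mathcal F$. Let $\mathcal H$ consist of its members of size greater than $k$. Call two $k$-sets *adjacent* if both lie in a $(k+1)$-set that is a member of some pattern obtained from $\mathcal H$ by flips. This divides the $k$-sets into connected *components*.

**Lemma B.1.** *Suppose that $M(\mathcal F')=M(\mathcal F)$, and that the members of $\mathcal F'$ of size greater than $k$ also form $\mathcal H$. Then:*

1. *$\mathcal F'$ has at least as many members of size $k$ as $\mathcal F$.*
2. *Each member of $\mathcal F'$ of size $k$ lies in the component of a member of $\mathcal F$ of size $k$.*

We first prove the theorem and then the lemma.

**Proof of Theorem 3.3.** The moves preserve $M$. By Theorem 3.2, it remains to show that if $M(\mathcal F')=M(\mathcal F)$, then the moves lead from $\mathcal F'$ to $\mathcal F$.

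Apply moves to $\mathcal F'$ until $\|\mathcal F'\|$ cannot be decreased further. Then no sequence of flips produces two equal members. Equal members of size at least two would allow a reduction. Equal singletons are impossible because $M(\mathcal F)$ contains a matrix of rank $g$.

We use downward induction on $k$, starting at $k=p$. Assume that the members of size greater than $k$ agree and form $\mathcal H$. A member of size $k$ can be moved to any adjacent set while all other members end up unchanged. To do so, flip within $\mathcal H$ to produce the required $(k+1)$-set, flip the member, and undo the flips within $\mathcal H$.

Hence distinct members of $\mathcal F'$ of size $k$ lie in distinct components. Part 2 of Lemma B.1 gives an injection from these members to the members of $\mathcal F$ of size $k$, preserving components. By part 1 it is a bijection. Moving each member to its image completes the induction step. ∎

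**Proof of Lemma B.1.** Let
$$Z=\Big\{v\in\mathbb R^p:\ \sum_i i^t v_i=0\ \text{ for }t=0,\dots,k-2\Big\},\qquad Z_S=\{v\in Z:\operatorname{supp}v\subseteq S\}.$$
By the Vandermonde determinant, every nonzero vector in $Z$ has at least $k$ nonzero entries. Every $k$-set supports such a vector. So for $|S|\ge k$, almost every vector in $Z_S$ has support exactly $S$. Also, if $\sum_jc_jc_j^T$ has range in $Z$, then every $c_j$ lies in $Z$.

Order $\mathcal F$ as $S_1,\dots,S_g$, with pivots $h_1,\dots,h_g$.

**Part 1.** For each member of size at least $k$, choose a vector in $Z_{S_j}$ with support $S_j$. The pivots make these vectors linearly independent. The sum of their outer products lies in $M(\mathcal F')$, and only members of $\mathcal F'$ of size at least $k$ can contribute to it. Comparing ranks proves the claim.

**Part 2.** Let $S'\in\mathcal F'$ have size $k$, and let $u_g\in Z$ have support $S'$. We choose vectors $v_j$ and $u_{j-1}$ successively for $j=g,\dots,1$. Write $h=h_j$.

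- If $S_j\notin\mathcal H$, put $v_j=0$. Otherwise choose $v_j\in Z_{S_j}$ with support $S_j$.
- If $S_j\in\mathcal H$ and $h\in\operatorname{supp}u_j\subseteq S_j$, put
$$u_{j-1}=\frac{u_{j,h}\,v_j-v_{j,h}\,u_j}{(u_{j,h}^2+v_{j,h}^2)^{1/2}}. \tag{3}$$
The numerator is linear in $v_j$ and maps $Z_{S_j}$ onto $Z_{S_j-h}$. Since $|S_j-h|\ge k$, we can choose $v_j$ so that $u_{j-1}$ has support exactly $S_j-h$, and we do so.
- In all other cases put $u_{j-1}=u_j$.

Every $u_j$ is a nonzero vector in $Z$. The matrix $u_gu_g^T+\sum_jv_jv_j^T$ lies in $M(\mathcal F')=M(\mathcal F)$. It therefore equals $\sum_jc_jc_j^T$ for some $c_j\in Z_{S_j}$. Thus
$$\sum_{l\le j}c_lc_l^T=u_ju_j^T+\sum_{l\le j}v_lv_l^T \tag{4}$$
holds for $j=g$. Whenever (4) holds, its row $h=h_j$ reads
$$c_{j,h}\,c_j=u_{j,h}\,u_j+v_{j,h}\,v_j .$$
There are three cases.

*Case 1: $u_{j,h}=0$.* If $S_j\in\mathcal H$, then $c_j=\pm v_j$. Otherwise $c_{j,h}=0$, so $c_j$ has fewer than $k$ nonzero entries and vanishes. In both cases (4) holds for $j-1$.

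*Case 2: $u_{j,h}\ne0$ and $S_j\in\mathcal H$.* The row equation forces $\operatorname{supp}u_j\subseteq S_j$ and determines $c_j$ up to sign. With (3) it gives
$$u_ju_j^T+v_jv_j^T-c_jc_j^T=u_{j-1}u_{j-1}^T.$$
So (4) holds for $j-1$.

*Case 3: $u_{j,h}\neq0$ and $S_j\notin\mathcal H$.* Again $\operatorname{supp}u_j\subseteq S_j$, so $|S_j|=k$. We stop.

Case 3 must occur, since (4) is false for $j=0$. Let $i_1>\dots>i_t$ be the indices at which Case 2 or Case 3 occurred. Then
$$S'\subseteq S_{i_1},\qquad S_{i_s}-h_{i_s}\subseteq S_{i_{s+1}}\quad(s<t),\qquad |S_{i_t}|=k ,$$
and $S_{i_s}\in\mathcal H$ for $s<t$.

A *chain to $S$* is a sequence $A_k\subset A_{k+1}\subset\dots\subset A_{|S|}=S$ with $|A_l|=l$. If some members of a pattern form a chain to $S$, flips among them produce any other chain to $S$. Indeed, chains are the initial segments of orderings of $S$. Transposing two neighbours in the ordering either leaves the chain unchanged or is a single flip.

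We claim that flips among $S_{i_s},\dots,S_{i_t}$ can make some of these members form any prescribed chain to $S_{i_s}$. This is trivial for $s=t$. Given the claim for $s+1$, produce a chain to $S_{i_{s+1}}$ that passes through $S_{i_s}-h_{i_s}$. Its part up to that set, followed by $S_{i_s}$, is a chain to $S_{i_s}$. This proves the claim for $s$.

For $s=1$, choose a chain starting at $S'$. The only member of size $k$ involved is $S_{i_t}$, so it has been moved to $S'$. Each of its flips joins adjacent sets. ∎

### B.4 Proofs of Theorems 3.4–3.6 and Corollary 3.7

If $K$ is the Gram matrix of vectors $r_1,\dots,r_p$, then $K/D$ is the Gram matrix of their projections orthogonal to $\operatorname{span}\{r_i:i\in D\}$. We use two consequences.

**(F1)** A row of $K$ that vanishes on $D$ is unchanged in $K/D$.

**(F2)** Let $D_0\subseteq D$ be maximal with $\det K_{D_0,D_0}\ne0$. For $a,b\notin D$,
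$$(K/D)_{ab}=\pm\det K_{D_0\cup\{a\},\,D_0\cup\{b\}}\big/\det K_{D_0,D_0}.$$
Hence all generic matrices in $M(\mathcal F)$ have the same zeros in $K/D$, for every $D$.

**Lemma B.2.** *Let $\mathcal F=(S_1,\dots,S_g)$ be triangular with pivots $h_j$, and let $K\in M(\mathcal F)$ be generic. Let $K_{xx}>0$, and let $j_1<\dots<j_e$ index the members containing $x$. The support of row $x$ is $T=\bigcup_iS_{j_i}$, and the following are equivalent.*

*(a) The variable $x$ is removable in $K$.*

*(b) $S_{j_i}=S_{j_{i-1}}\cup\{h_{j_i}\}$ for $i=2,\dots,e$.*

*(c) Flips transform $\mathcal F$ into a triangular pattern whose last member is $T$, with pivot $x$.*

*In that case, $K/x$ is generic for the pattern obtained in (c) with its last member deleted.*

We again prove the main results first.

**Proof of Theorem 3.5.** Suppose that every variable at which a column is recorded is removable. By Lemma B.2, the first recorded support is the last member of a triangular pattern obtained from $\mathcal F$ by flips. The next matrix is generic for the remaining members. Induction on $g$ shows that $\pi$ is sufficient.

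Conversely, if $\pi$ is sufficient, then $M(\mathcal F_\pi)=M(\mathcal F)$, so $K_0$ is generic for $\mathcal F_\pi$. For that pattern, the first such variable satisfies (c) without any flips. It is therefore removable, and the same argument applies to the next matrix. ∎

**Proof of Theorem 3.4.** Eliminating $h_g,\dots,h_1$ first gives a sufficient permutation. When all pivot entries $c_{j,h_j}$ are nonzero, this elimination recovers the $c_j$ from $\sum_jc_jc_j^T$ up to sign. Hence the semialgebraic set $M(\mathcal F)$ has dimension $\|\mathcal F\|$. For any pattern $\mathcal F'$ we have $\dim M(\mathcal F')\le\|\mathcal F'\|$.

By (F2), all generic matrices give the same $\mathcal F_\pi$. They are dense in $M(\mathcal F)$, so $M(\mathcal F)\subseteq M(\mathcal F_\pi)$. This proves the inequality, and sufficient permutations clearly attain it.

Suppose that equality holds. The Zariski closures of $M(\mathcal F)$ and $M(\mathcal F_\pi)$ are irreducible, nested and of equal dimension, so they coincide. Thus $K_0$ is also generic for $\mathcal F_\pi$. As in the preceding proof, every variable at which a column is recorded is removable. By Theorem 3.5, $\pi$ is sufficient.

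Finally, any SEM generating $P$ has the same non-Gaussian columns, by Proposition 2.1. If it has fewer edges, then $K_0\in M(\mathcal F')$ for some pattern with $\|\mathcal F'\|<\|\mathcal F\|$. There are finitely many such patterns, and each $M(\mathcal F')$ has dimension below $\|\mathcal F\|$. The parametrization is finite-to-one where the pivot entries are nonzero. So the corresponding parameters form a null set. ∎

**Proof of Theorem 3.6.** By Lemma B.2, the current matrix is always generic for a triangular pattern. Its members have size at most $d+1$, since flips preserve sizes. Its last pivot is removable. Hence the scan succeeds and never examines a row with more than $d+1$ nonzero entries.

There are at most $p$ rounds and $p$ candidates per round. Each candidate needs at most $2^d$ eliminations of cost $O(p^3)$. This gives the stated bound, which also covers the matching.

The recorded columns form a matrix $Q_0'$ with $g$ columns and $Q_0'Q_0'^T=K_0$. So $(W,Q_0')$ is a representation of $P$, and a matching exists. By Theorem 3.5, its Gaussian pattern is obtained from $\mathcal F$ by flips. Theorem 3.2 gives equivalence.

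For the second part, note that the population run computes finitely many entries and divides only by nonzero quantities. Each entry is therefore a smooth function of the input near its true value. As long as the sample run has made the same decisions, its entries differ from the population entries by $O_P(n^{-1/2})$. The threshold $n^{-1/4}$ classifies each of them correctly with probability tending to one. Induction over the steps completes the proof. ∎

**Proof of Corollary 3.7.** First compare the non-Gaussian families. Triangular orders of $\mathcal F$ and $\mathcal F'$ are found by repeatedly removing a member with an element that lies in no other member.

Let $T$ be the last member of $\mathcal F$ and $x$ its pivot. If $M(\mathcal F)=M(\mathcal F')$, Lemma B.2 shows that the members of $\mathcal F'$ containing $x$ have union $T$ and satisfy (b). Reject if this fails. Otherwise perform the flips described in the proof of the lemma, delete $T$ from both patterns, and repeat. Accept when both patterns are empty.

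For either pattern, the set $M$ after deletion is $\{K/x:K\in M,\ K_{xx}>0\}$. Conversely, this set and $T$ determine the set before deletion. So each round preserves the answer. ∎

**Proof of Lemma B.2.** The entry $K_{xy}=\sum_jc_{j,x}c_{j,y}$ is a nonzero polynomial exactly when some member contains both $x$ and $y$. This gives the formula for $T$. By (F2), removability may be checked at any generic matrix. We may therefore assume that every $c_j$ has support $S_j$.

*(a) implies (b).* Put $P_a=\{h_l:l>a\}$. Then $K/P_a=\sum_{l\le a}c_lc_l^T$.

Let $a\ge j_1$. Then $x\notin P_a$, and row $x$ of $K/P_a$ is nonzero and supported in $T$. By (F1), it is unchanged when we also eliminate $[p]\setminus T$. So (2), with $D=P_a\cup([p]\setminus T)$, shows that $K/D$ has no zero entry on $T\setminus P_a$. Looking at row $x$ gives
$$T\setminus P_a\subseteq\bigcup_{i:\,j_i\le a}S_{j_i}. \tag{5}$$

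Now take $a=j_i$. Row $h_{j_i}$ of $K/P_a$ has support $S_{j_i}\subseteq T\setminus P_a$. By (F1), this row is also unchanged in $K/D$. Since it has no zero on $T\setminus P_a$, we get $S_{j_i}=T\setminus P_{j_i}$. In particular, these sets increase with $i$.

For $i\geq2$, applying (5) with $a=j_i-1$ gives $S_{j_i}-h_{j_i}\subseteq S_{j_{i-1}}$. This proves (b).

*(b) implies (c).* For $i=1,\dots,e-1$ in turn, flip $S_{j_i}$ to $S_{j_{i+1}}-x$, using the member $S_{j_{i+1}}$. The members that contained $x$ have now become $S_{j_2}-x,\dots,S_{j_e}-x$ and $T$.

Place $S_{j_i}-x$ at position $j_i$ with pivot $h_{j_i}$, leave position $j_1$ empty, and place $T$ last. Each old position now holds a subset of its former member, so its pivot remains valid. Only $T$ contains $x$.

*(c) implies (a).* Flips preserve $M$, so we may assume that $T$ is last and has pivot $x$. Let $c$ be its vector. Then $K$ is the Gram matrix of vectors $r_a=c_ae+z_a$, where $e$ is a unit vector orthogonal to all $z_a$ and $z_x=0$.

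Fix a set $D$ as in (2). Let $\Pi$ be the projection orthogonal to the $r_i$ with $i\in D$. It does not depend on the entries $c_a$ with $a\notin D$, which are free parameters because such $a$ lie in $T$.

If $\Pi e=0$, then $(K/D)_{xx}=0$. Otherwise, for $a,b\notin D$, the entry $\langle\Pi r_a,\Pi r_b\rangle$ is a polynomial in these free parameters with leading term $c_ac_b\|\Pi e\|^2$. It is nonzero for almost all their values. By Fubini's theorem, (2) holds for almost all parameters. By (F2), it holds at every generic matrix.

*Genericity of $K/x$.* Let $\mathcal F_1$ be the pattern in (c) with its last member deleted. Then $K/x=K-cc^T\in M(\mathcal F_1)$. Suppose that the minor with rows $I$ and columns $J$ is nonzero at some $K_1\in M(\mathcal F_1)$. Necessarily $x\notin I\cup J$.

The minor with rows $I\cup\{x\}$ and columns $J\cup\{x\}$ is then nonzero at $K_1+e_xe_x^T\in M(\mathcal F)$. By genericity it is nonzero at $K$, where it equals $\pm K_{xx}\det(K/x)_{I,J}$. Hence $K/x$ is generic for $\mathcal F_1$. ∎
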